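# Aggregating maximal cliques by splitting and discarding

Claude

*Autonomous unpublished manuscript*

## Abstract

A $\rho$-dense aggregator of a graph is a family of vertex sets of edge density at least $\rho$ such that every clique lies inside one of them. Alon, Basu, Jain, Kaplan, Łącki and Sullivan showed how to compute an inclusion-maximal aggregator of size $O(n^{(1+\log_{1/\rho}n)/2})$, with near-linear size and running time on graphs of small degeneracy. We give a simpler proof of their theorem, including both running time bounds. Our recursion keeps one vertex set and does no pruning. Inclusion-maximality is read off the recursion tree, and one inequality controls both size and time. We also replace their second-moment lower bound by a short computation of expectations, which shows that the factor $1/2$ in the exponent is optimal.

## 1 Introduction

A list of all maximal cliques can be an expensive and repetitive description of a graph. The Moon–Moser graph [12] has $3^{n/3}$ maximal cliques, although it is only $n$ edges short of being a single clique. Alon et al. [1] therefore proposed covering the cliques by dense clusters, and called such a cover an *aggregator*.

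Their main result [1, Section 3] is an algorithm that finds an aggregator of quasi-polynomial size in which no cluster contains another. For a density threshold $\rho\in[1/n,1)$, write
$$f(x)=x^{(1+\log_{1/\rho}x)/2}.$$
Their bounds are size $O(f(n))$ and time $O((m+n)f(n))$. For graphs of degeneracy $\alpha$, they are size $O(nf(\alpha))$ and time $O(m\alpha+n\alpha f(\alpha))$.

The algorithm of [1] carries three sets through its recursion: a partial clique, its candidate extensions, and the vertices already processed. It uses the third set to prune at two different points. The correctness proof needs a lemma of invariants relating the three sets, followed by separate inductions for coverage and for inclusion-maximality.

In this work we prove the same bounds without this bookkeeping. We split a vertex set at a vertex of low degree into two parts: the *closed* neighborhood of that vertex, and the set with that vertex removed. When no split is possible, we discard every set that has a common neighbor. The analysis rests on two observations.

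- If one final set lies inside another, the vertex at which their branches separated is a common neighbor of the smaller set. This gives inclusion-maximality (Theorem 3.2).
- Give a set $W$ the weight $f(|W|-1)$. Once a set has a vertex adjacent to all its other vertices, splitting cannot increase the total weight (Lemma 3.3). This bounds the number of clusters and pays for the work (Theorem 3.4).

For fixed $\rho$, nothing more is needed. A short padding step in Appendix A makes the constant in the degeneracy time bound independent of $\rho$.

We also revisit the lower bound. In [1], a second-moment argument shows that some graphs need roughly $n^{3\log n/(8\log\log n)}$ clusters when $\rho\ge c/\log n$. Using expectations and one tail bound, we obtain $n^{(1/2-o(1))\log_{1/\rho}n}$ whenever $n^{-o(1)}\le\rho\le1-\Omega(1)$ (Theorem 4.1).

### 1.1 Related Work

The closest work is [1], and our comparisons refer to its arXiv version. The problem, the function $f$, the identity $f(x)=xf(\rho x)$ and the use of random graphs for the lower bound all come from there. We do not use any of its results. Its degeneracy analysis bounds the time spent in one of up to $n$ recursion trees, and we do not see how that estimate gives the stated total. Our analysis includes the sum over all trees.

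The branching rule is not new. In the complement graph it is the rule of Kleitman and Winston [9], surveyed by Samotij [13]. Jain and Seshadhri [8] recurse on neighborhoods until they become dense in order to count cliques. Li et al. [10] remove vertices until the candidate set is a clique in order to list maximal cliques. Chudnovsky, E S and Lokshtanov [4] study related covers by sets of small independence number.

Rejecting a set that has a common neighbor is the maximality test behind Bron–Kerbosch pruning [2]. We apply it once, to finished clusters. Our use of forward neighbor lists follows Chiba and Nishizeki [3] and Eppstein, Löffler and Strash [5]. Bounding a branching tree by a weight function is a standard technique [6].

Section 2 fixes notation. Section 3 gives the algorithm and its analysis, Section 4 proves the lower bound, and Section 5 lists some remaining questions.

## 2 Preliminaries

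Let $G=(V,E)$ be a simple graph with $n$ vertices and $m\ge1$ edges. We write $N(v)$ for the neighborhood of $v$, $N[v]=N(v)\cup\{v\}$, and $\deg_W(v)=|N(v)\cap W|$. A vertex $u\in W$ is *universal* in $W$ if $W\subseteq N[u]$. A vertex $x$ is a *common neighbor* of $W$ if $W\subseteq N(x)$; in particular, $x\notin W$.

**Definition 2.1** ([1]). A nonempty set $S\subseteq V$ is *$\rho$-dense* if it spans at least $\rho\binom{|S|}{2}$ edges. A *$\rho$-dense aggregator* is a family of $\rho$-dense sets, called *clusters*, such that each clique of $G$ is a subset of some cluster. It is *inclusion-maximal* if no cluster is a subset of another.

**Definition 2.2.** A *degeneracy ordering* $v_1,\dots,v_n$ is obtained by repeatedly deleting a vertex of minimum degree. The *forward list* of $v_i$ consists of its later neighbors. The *degeneracy* $\alpha$ is the maximum length of a forward list.

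The ordering and the lists can be computed in time $O(m+n)$ [11]. Note that $m\le n\alpha$.

Substituting $x=\rho^{-t}$ gives $f(x)=\rho^{-t(t+1)/2}$. Hence $f$ is increasing on $[1,\infty)$, $f(1)=1$, and
$$f(x)=x\,f(\rho x),\qquad f(x)\ge\sqrt x\qquad\text{for all }x>0. \tag{1}$$

## 3 Main algorithm

The algorithm has two steps. It splits $V$ until every piece has high minimum degree, and then discards the pieces that have a common neighbor.

**Algorithm 1.**

```
Split(W):
    v := a vertex of minimum degree in G[W]
    if deg_W(v) ≥ ρ(|W| − 1): return {W}
    return Split(W ∩ N[v]) ∪ Split(W \ {v})

Aggregate(G, ρ):
    return the sets in Split(V) that have no common neighbor in G
```

We identify each node of the binary recursion tree with its set $W$. At a split we have $\deg_W(v)<|W|-1$, so both children are nonempty proper subsets of $W$ and the recursion terminates.

**Observation 3.1.** *A vertex that is universal in a node belongs to all descendants of that node, and is universal in them.*

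Indeed, the splitting vertex $v$ is not universal. So a universal vertex is a neighbor of $v$ and passes to both children.

**Theorem 3.2.** *Algorithm 1 outputs an inclusion-maximal $\rho$-dense aggregator.*

*Proof.* A leaf $S$ has minimum degree at least $\rho(|S|-1)$, so it is $\rho$-dense.

Let $K$ be a maximal clique of $G$. If $K\subseteq W$ and $W$ is split at $v$, then $K\subseteq W\cap N[v]$ if $v\in K$, and $K\subseteq W\setminus\{v\}$ otherwise. So $K$ lies in a leaf. This leaf is output, since a common neighbor of it would enlarge $K$.

Take two different leaves, and let $W$ be their lowest common ancestor, split at $v$. Let $S$ be the one on the side of $W\cap N[v]$, and $S'$ the one on the side of $W\setminus\{v\}$. By Observation 3.1,
$$v\in S\subseteq N[v],\qquad v\notin S'.$$
Thus $S\not\subseteq S'$. If $S'\subseteq S$, then $v$ is a common neighbor of $S'$, and $S'$ is discarded. ∎

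For the size and the running time, give each node $W$ with $|W|\ge2$ the *weight* $f(|W|-1)\ge1$.

**Lemma 3.3.** *Suppose that a node $W$ with a universal vertex is split at $v$. Put $w=|W|-1$ and $d=\deg_W(v)$. Then $1\le d<\rho w$, and*
$$f(d)+f(w-1)\le f(w).$$
*That is, the two children together weigh at most as much as $W$.*

*Proof.* The vertex $v$ is adjacent to the universal vertex, so $1\le d<\rho w$. By (1),
$$f(d)\le f(\rho w)=f(w)/w.$$
Since $w>1/\rho$, the exponent $c=(1+\log_{1/\rho}w)/2$ is at least $1$. Therefore
$$f(w-1)\le (w-1)^c=(1-1/w)^c f(w)\le(1-1/w)f(w).$$
Adding the two inequalities proves the lemma. ∎

**Theorem 3.4.** *For every $\rho\in[1/n,1)$, an inclusion-maximal $\rho$-dense aggregator with at most*
$$\min\{f(n),\ nf(\alpha)\}$$
*clusters can be computed deterministically in time*
$$O\big(\min\{(m+n)f(n),\ m\alpha+n\alpha f(\alpha)\}\big).$$
*The implied constant is absolute.*

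*Proof.* Put $\beta=\min\{\alpha,\rho n\}\ge1$. By (1), $nf(\beta)=\min\{nf(\alpha),f(n)\}$.

**Size.** Start at the root and always move to the child $W\setminus\{v\}$. This path deletes an initial segment $v_1,\dots,v_r$ of a degeneracy ordering, with $r<n$, and ends in a leaf $D$. The node $R_i$ that branches off at $v_i$ consists of $v_i$ and its forward list. So $v_i$ is universal in $R_i$, and $|R_i|-1\le\beta$.

If $R_i$ is not a leaf, then Observation 3.1 and Lemma 3.3 apply throughout its subtree, and give:

> $(*)$ The leaves of this subtree have total weight at most $f(\beta)$. So do the nodes on any one level of it.

Whether or not $R_i$ is a leaf, its subtree therefore has at most $f(\beta)$ leaves. The whole tree has at most $rf(\beta)+1\le nf(\beta)$ leaves.

**Time in general graphs.** The tree has fewer than $2f(n)$ nodes. One pass over $G$ computes $\deg_W(x)$ for every $x\in V$. This suffices to split $W$, or to test it for a common neighbor. The total time is $O((m+n)f(n))$.

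**Time in terms of degeneracy.** We show how to achieve time $O(m\alpha+n\alpha f(\beta))$. This is within both claimed bounds, because $\alpha\le m$ and $\alpha\le nf(\beta)\le f(n)$.

Finding $R_1,\dots,R_r,D$ and testing $D$ takes time $O(m+n)$. Before processing $R_i$, we tabulate the adjacencies between $N[v_i]$ and $R_i$ by scanning the forward lists of the vertices of $N[v_i]$. This takes time $O(\alpha\,|N[v_i]|)$. Within the same time we compute the degrees in $R_i$, and test $R_i$ if it is a leaf. Summed over $i$, this is $O((m+n)\alpha)$. It remains to treat the sets $R_i$ that are not leaves.

*Splitting.* Store each node as a list of its vertices together with their degrees in the node. In the notation of Lemma 3.3, a split takes time $O(w+d^2)$: we update the degrees for $W\setminus\{v\}$ and recompute them for $W\cap N[v]$. This is $O(f(w))$, because (1) gives
$$f(w)=wf(\rho w)\ge w\qquad\text{and}\qquad f(w)=\rho w^2f(\rho^2w)\ge(\rho w)^2\ge d^2 .$$
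The subtree of $R_i$ has at most $\alpha+1$ levels, and by $(*)$ each costs $O(f(\beta))$. The total over all $i$ is $O(n\alpha f(\beta))$.

*Discarding.* A leaf $S$ below $R_i$ contains $v_i$, so any common neighbor of $S$ lies in $N(v_i)$. Using the table, we test $S$ in time $O(|N(v_i)|\,|S|)$. With $w=|S|-1\ge1$, (1) gives $f(w)\ge w\sqrt{\rho w}$. Hence $|S|=O(f(w))$ provided that
$$\rho w\ge 1/14. \tag{2}$$
If every tested leaf strictly below some $R_i$ satisfies (2), then by $(*)$ these tests take total time
$$O\Big(\sum_i|N(v_i)|\,f(\beta)\Big)=O(mf(\beta))=O(n\alpha f(\beta)).$$

Condition (2) is automatic when $\rho\ge1/14$. For any smaller fixed $\rho$, the same argument works with a constant depending on $\rho$. When $\alpha\le1/\rho$, every $R_i$ is a leaf by Lemma 3.3, and there is nothing left to test. To get an absolute constant in the remaining range $14<1/\rho<\alpha$, we use Lemma A.1, which tests only leaves satisfying (2). ∎

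**Corollary 3.5.** *If $1/n\le\rho\le1-\Omega(1)$ and $\alpha=2^{o(\sqrt{\log n})}$, then the size and the running time are both at most $n^{1+o(1)}$.*

*Proof.* We have $\log f(\alpha)=O(\log^2\alpha)=o(\log n)$, and $m\le n\alpha$. ∎

## 4 Lower bound

In a random graph of density slightly below $\rho$, cliques are plentiful and all $\rho$-dense sets are small. A large dense set is so unlikely that its contribution to the expected number of cliques can simply be subtracted. We therefore do not need the number of cliques to be concentrated.

We use Hoeffding's inequality [7]: for $\delta>0$,
$$\Pr[\mathrm{Bin}(M,p)\ge(p+\delta)M]\le e^{-2\delta^2M}.$$

**Theorem 4.1.** *Let $n^{-o(1)}\le\rho\le1-\Omega(1)$. For all large $n$, there is an $n$-vertex graph in which every $\rho$-dense aggregator has at least $n^{(1/2-o(1))\log_{1/\rho}n}$ clusters.*

*Proof.* Set
$$\delta=\frac{\rho}{\ln n},\qquad p=\rho-\delta,\qquad k=\lceil\log_{1/p}n\rceil,\qquad \ell=\lceil2\delta^{-2}\ln n\rceil+1 .$$
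Then $\ell=n^{o(1)}$. Also $k\le\ell$, because $\ln(1/p)\ge1-p\ge\delta^2$. Since $p^{k-1}\ge1/n$, we have $p^{\binom k2}\ge n^{-k/2}$.

Let $G\sim G(n,p)$, and let $B$ be the event that some set of $\ell$ vertices is $\rho$-dense. By Hoeffding's inequality and a union bound,
$$\Pr[B]\le n^\ell e^{-\delta^2\ell(\ell-1)}\le n^{-\ell}\le\tfrac12n^{-k/2}.$$

Let $Y$ be the number of $k$-cliques of $G$, and let $A$ be the minimum size of a $\rho$-dense aggregator. By averaging, a $\rho$-dense set with at least $\ell$ vertices has a $\rho$-dense subset with exactly $\ell$ vertices. So outside $B$, each cluster has fewer than $\ell$ vertices and contains at most $\binom\ell k$ cliques of size $k$. Thus every outcome satisfies
$$Y\le\binom\ell kA+\binom nk\mathbf 1_B .$$
Taking expectations,
$$\mathbb E[A]\ \ge\ \frac{\binom nk}{\binom\ell k}\Big(p^{\binom k2}-\Pr[B]\Big)\ \ge\ \frac12\Big(\frac n\ell\Big)^k n^{-k/2}\ =\ n^{(1/2-o(1))k}.$$
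Finally, $\ln(1/p)=(1+o(1))\ln(1/\rho)$, so $k\ge(1-o(1))\log_{1/\rho}n$. Any graph with $A\ge\mathbb E[A]$ proves the theorem. ∎

In this range $f(n)=n^{(1/2+o(1))\log_{1/\rho}n}$, so the exponent in Theorem 3.4 is asymptotically optimal. Taking $\rho=1/\log n$ gives the lower bound $n^{(1/2-o(1))\log n/\log\log n}$. An aggregator for a larger threshold is also one for a smaller threshold, so this bound holds for every $\rho\ge1/\log n$. It implies the lower bound of [1, Section 4].

## 5 Discussion and future work

Algorithm 1 guarantees more than edge density: each of its clusters $S$ has minimum degree at least $\rho(|S|-1)$. The padded clusters of Appendix A need not have this property. It would be interesting to retain it while keeping the constant in the time bound independent of $\rho$.

We have addressed only the worst-case bounds for aggregators, and not the experiments of [1] or its result on non-overlapping clusterings. Pruning during the recursion may still be preferable in practice. The optimal aggregator size when $\rho$ tends to $1$ is also not determined by Theorem 4.1.

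## A Appendix: Thresholds tending to zero

This step is needed only to make the constant in the degeneracy time bound independent of $\rho$. Instead of testing the small leaves, we pad them all to the same size.

**Lemma A.1.** *Suppose $14<1/\rho<\alpha$. The leaves can be turned into an inclusion-maximal $\rho$-dense aggregator, with no more clusters than leaves, by testing only leaves that satisfy (2) and spending $O(n\alpha f(\beta))$ additional time.*

*Proof.* If $V$ is a leaf, output $\{V\}$. Otherwise let $a$ be the first splitting vertex, and let $b\notin N[a]$. No leaf contains both $a$ and $b$. Put $s=\lfloor1/(2\rho)\rfloor\ge7$. Choose a vertex $z$ of degree at least $\alpha>s$, and let $Z=\{a,b,z\}$.

Call a leaf $S$ *small* if $|S\cup Z|\le s$. Any other leaf has $|S|-1\ge s-3\ge(s+1)/2>1/(4\rho)$, so it satisfies (2), and we test it as before. We replace each small leaf $S$ by a set $P$ of exactly $s$ vertices, formed by adding neighbors of $z$ to $S\cup Z$. We then remove duplicates by radix sort. The additional time is $O(s\cdot nf(\beta))=O(n\alpha f(\beta))$. Every maximal clique is still covered.

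A leaf has no isolated vertex unless it is a singleton, so $G[P]$ has at most four isolated vertices. Its number of edges is therefore at least
$$\frac{s-4}{2}\ \ge\ \frac{s-1}{4}\ \ge\ \rho\binom s2 .$$

Distinct padded sets are incomparable, since they have equal size. A padded set lies in no leaf, since it contains $a$ and $b$. A leaf $S$ that is not small lies in no padded set, since $|S\cup Z|>s$. Finally, the leaves that pass the test are pairwise incomparable by Theorem 3.2. ∎
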